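\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,fullpage,array,hyperref}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\sU}{\mathsf{U}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\sD}{\mathsf{D}}
\allowdisplaybreaks

\begin{document}
\title{Positive sum-sides and lattice paths for all standard $A_2^{(2)}$-modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the principal character of every standard $A_2^{(2)}$-module of positive level is a manifestly positive multisum. At level $\ell\geq5$, each module needs only $\lfloor(\ell+4)/6\rfloor$ summations. This replaces the alternating sums of Kanade and Russell, which are up to about five times as long. We also interpret all of these characters combinatorially, by one family of weighted Motzkin paths. The level determines the ceiling of the paths, and the highest weight determines their starting point.
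\end{abstract}
\maketitle

\section{Introduction}

The standard modules $L(s_0,s_1)$ of level $\ell\geq1$ for the affine Lie algebra $A_2^{(2)}$ are labelled by the non-negative integer solutions of $s_0+2s_1=\ell$. Each has a vacuum space $\Omega(s_0,s_1)$ for the principal Heisenberg subalgebra. The principally specialized character of this space is the \emph{principal character} of the module. Put
\[
M=\ell+3,\qquad r=s_1+1,\qquad h=h(M)=\lfloor (M-1)/2\rfloor,
\]
so that $1\leq r\leq h$, and denote the principal character by $\chi_{M,r}$. The character formula and the quintuple product identity give (see \cite[\S\S3, 5]{KR})
\begin{align}
\chi_{M,r}&=\frac{(q^r,q^{M-r},q^M;q^M)_\infty(q^{M-2r},q^{M+2r};q^{2M})_\infty}{(q)_\infty}\label{prod}\\
&=\frac1{(q)_\infty}\sum_{n\in\ZZ}q^{Mn(3n+1)/2}\left(q^{-3rn}-q^{r(3n+1)}\right).\label{theta}
\end{align}
All series are formal. We write $(a;q)_n=\prod_{0\leq t<n}(1-aq^t)$, $(a)_n=(a;q)_n$ and $\qb nj=(q)_n/((q)_j(q)_{n-j})$, with $1/(q)_n=0$ for $n<0$.

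For $A_1^{(1)}$, the identities of Gordon, Andrews and Bressoud express principal characters in two ways: as positive multisums, and as generating functions of partitions or lattice paths \cite{Br}. In this paper we obtain both kinds of expression for every standard $A_2^{(2)}$-module of positive level.

Sum-sides for all $\chi_{M,r}$ were found by Kanade and Russell \cite{KR}, following McLaughlin and Sills \cite{MS}. Their sums have about $\ell/6$ summations when $r$ lies in the first third of its range, and also in the last third if $3\nmid\ell$. The other modules are reached by running the Bailey lemma backwards. This produces alternating signs, and the number of summations rises to about $\ell/3$ if $3\nmid\ell$ and to about $5\ell/6$ if $3\mid\ell$. They leave open the problem of a combinatorial interpretation.

More is known at particular levels. For $\ell\equiv\pm1\pmod6$, the $\chi_{M,r}$ are characters of the Virasoro minimal model $\mathcal M(3,M/2)$, so positive sums exist by the general results of Welsh \cite{We}; see also \cite{JM}. For odd $\ell$, the series \eqref{theta} counts partitions with prescribed hook differences \cite{hook}. Levels $3$ and $4$ carry the partition theorems of Capparelli \cite{Cap} and Nandi, the latter proved in \cite{TT1}. A positive sum for one level $4$ module is given in \cite{BKRS}. For levels $5$, $6$ and $7$, see \cite{CMP,MS,TT2}. To our knowledge, positive sums for all modules were not available in the four families $\ell\equiv0,2,3,4\pmod 6$, and no combinatorial model was available for general even $\ell$.

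Our first result is Theorem \ref{thm:sums}. It gives a manifestly positive $\lfloor(\ell+4)/6\rfloor$-fold sum for every module of level $\ell\geq5$. The lower levels are completed in Section \ref{sec:ex}. We use no backward moves. For the middle third of the modules we subtract two neighbouring Bailey chains, and the resulting factor is absorbed by the denominators. For the last third we use a second reflection symmetry of \eqref{theta}.

Our second result is Theorem \ref{thm:paths}. It states that $\chi_{M,r}$ is the generating function of weighted Motzkin paths that start at height $r$ and stay in $\{1,\dots,h\}$. It holds for all $\ell\geq1$, with no division into residue classes modulo $6$.

Two finer problems are not settled here. We do not construct a basis of $\Omega(s_0,s_1)$ indexed by the paths. Also, our sums contain factors such as $1/(q)_{2j}$, as do those of \cite{KR}, so they are not of the restricted shape sought in \cite{TT2}.

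\section{Bailey moves}

It is convenient to use Bailey pairs in bilateral form; see \cite{DJK} for the general theory. Let $\epsilon(t)=1,0,-1$ according as $t\equiv0,1,2\pmod3$. For integers $M\geq1$ and $r,a,b$, define
\[
\Phi_{M,r}(a,b)=\sum_{t\in\ZZ}\frac{\epsilon(t)\,q^{Mt(t+1)/6-rt}}{(q)_{a-t}(q)_{b+t}},
\]
and put
\[
\beta^{-1}_{M,r}(n)=\Phi_{M,r}(n,n+1),\qquad \beta^c_{M,r}(n)=\Phi_{M,r}(n+c,n)\quad(c=0,1,2).
\]
The superscript is a label, and corresponds to the base $q^{|c|}$. The indices $t=3n$ and $t=-3n-1$ give the two terms of \eqref{theta}. Hence, for $M\geq4$ and $1\leq r\leq h$,
\begin{equation}\label{limit}
\chi_{M,r}=(q)_\infty\lim_{n\to\infty}\beta^c_{M,r}(n).
\end{equation}

We need two forward moves. The kernel of the second is
\begin{equation}\label{K}
K(n,j)=\frac{q^{j(j+1)/2}(-q)_j}{(-q)_n(q)_{n-j}}=\frac{q^{j(j+1)/2}}{(q^{2j+2};q^2)_{n-j}}\qb nj\qquad(0\leq j\leq n).
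\end{equation}
The last expression shows that it has non-negative coefficients.

\begin{lem}(Forward moves) For $n\geq0$,
\begin{align}
\beta^c_{M+6,\,r+c+1}(n)&=\sum_{j=0}^n\frac{q^{j^2+|c|j}}{(q)_{n-j}}\beta^c_{M,r}(j)&&(c=-1,0,1,2),\tag{F1}\label{F1}\\
\beta^c_{M+3,\,r+(c+1)/2}(n)&=\sum_{j=0}^nK(n,j)\beta^c_{M,r}(j)&&(c=\pm1).\tag{F2}\label{F2}
\end{align}
\end{lem}
\begin{proof}
Two standard limits of the Bailey lemma (\cite[Lem.\ 1.1]{AAB}, \cite[(F1), (F2)]{KR}) state that, for $u,d\geq0$,
\[
\sum_{j=0}^n\frac{q^{j^2+dj}}{(q)_{n-j}(q)_{j-u}(q)_{j+u+d}}=\frac{q^{u^2+du}}{(q)_{n-u}(q)_{n+u+d}},\qquad
\sum_{j=0}^n\frac{K(n,j)}{(q)_{j-u}(q)_{j+u+1}}=\frac{q^{(u^2+u)/2}}{(q)_{n-u}(q)_{n+u+1}}.
\]
Apply these to the $t$-th term of $\beta^c_{M,r}(j)$, with $d=|c|$. Take $u=\max(-t,t-c)$ if $c\geq0$, and $u=\max(t,-1-t)$ if $c=-1$. Then $u\geq0$, except when $(c,t)=(2,1)$, and in that case $\epsilon(t)=0$. In all cases $u^2+du=t(t+1)-(c+1)t$, which gives the stated changes in $M$ and $r$.
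\end{proof}

We next change $c$ while keeping $M$ fixed, and omit $M$ from the notation. From $1/(q)_{n-1}=(1-q^n)/(q)_n$ we get
\begin{equation}\label{contig}
\Phi_r(a-1,b)=\Phi_r(a,b)-q^a\Phi_{r+1}(a,b),\qquad
\Phi_r(a,b-1)=\Phi_r(a,b)-q^b\Phi_{r-1}(a,b).
\end{equation}
The substitutions $t\mapsto-1-t$ and $t\mapsto2-t$ both change the sign of $\epsilon$. They give, for all $n\in\ZZ$,
\begin{equation}\label{refl}
\beta^{-1}_r(n)=-q^r\beta^{-1}_{-r}(n),\qquad \beta^2_r(n)=-q^{M-2r}\beta^2_{M-r}(n).
\end{equation}
Let $\eta=1$ if $M$ is odd and $\eta=0$ if $M$ is even.

\begin{lem}(Base changes) For $n\geq0$,
\begin{gather}
\beta^0_1(n)=\beta^{-1}_1(n),\qquad \beta^0_0(n)=q^n\beta^0_1(n),\tag{BC0}\label{BC0}\\
\beta^1_r(n-1)=\beta^0_r(n)-q^n\beta^0_{r-1}(n),\tag{BC1}\label{BC1}\\
\beta^1_h(n)=(1+\eta q^{n+1})\beta^2_h(n).\tag{BC2}\label{BC2}
\end{gather}
\end{lem}
\begin{proof}
By \eqref{contig}, $\beta^0_r(n)=\beta^{-1}_r(n)-q^{n+1}\beta^{-1}_{r-1}(n)$. By \eqref{refl}, $\beta_0^{-1}=0$ and $\beta^{-1}_{-1}=-q^{-1}\beta^{-1}_1$. This proves \eqref{BC0}. Equation \eqref{BC1} is a case of \eqref{contig}, and so is $\beta^1_h(n)=\beta^2_h(n)-q^{n+2}\beta^2_{h+1}(n)$. Finally, \eqref{refl} gives $\beta^2_{h+1}=-\eta q^{-1}\beta^2_h$, which proves \eqref{BC2}.
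\end{proof}

\section{The starting pairs}

Put $p_n=\prod_{i=1}^n(1-q^i+q^{2i})$, with $p_{-1}=p_0=1$, and
\[
E_n=(1+q^{n+1})(q)_{2n+1}=(q)_n(q^{n+2})_{n+1}.
\]
Define $B_m(n)$ and $C_m(n)$ by Table \ref{tab}, and let $G(n)=\sum_{j=0}^nK(n,j)/(q)_{2j+1}$. The first three rows go back to \cite{Sl,MS}; we include a short derivation.

\begin{table}[ht]
\caption{Starting pairs. All sums run over $0\leq j\leq n$.}\label{tab}
\renewcommand{\arraystretch}{1.6}
\begin{tabular}{|c||c|c||c|}
\hline
$m$&$B_m(n)$&$C_m(n)$&Levels\\\hline\hline
2&$q^{n^2-n}/(q)_{2n}$&$q^{n^2}/(q)_{2n+1}$&$6k-1$\\\hline
3&$p_{n-1}/(q)_{2n}$&$p_n/E_n$&$6k$\\\hline
4&$1/(q)_{2n}$&$1/(q)_{2n+1}$&$6k+1$\\\hline
5&$\sum_jK(n,j)B_2(j)$&$\sum_jK(n+1,j+1)\,q^{j^2-1}/E_j$&$6k+2$\\\hline
6&$\sum_jK(n,j)B_3(j)$&$\sum_jK(n,j)\,p_j/(q)_{2j+1}$&$6k+3$\\\hline
7&$\sum_jK(n,j)B_4(j)$&$\sum_jK(n+1,j+1)\,q^{-1}/E_j$&$6k+4$\\\hline
\end{tabular}
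\end{table}

\begin{lem}\label{seeds}
For $2\leq m\leq7$ we have $B_m=\beta^0_{m,1}=\beta^{-1}_{m,1}$ and $C_m=\beta^2_{m,h(m)}$. Moreover, $G=\beta^1_{7,2}$.
\end{lem}
\begin{proof}
First let $m\leq4$. Write $y=q^n$, $B=\beta^0_{m,1}(n)$ and $V_r=\beta^1_{m,r}(n)$. By \eqref{contig} and \eqref{BC0},
\[
yB=V_0-qyV_1,\qquad B=V_1-qyV_2,\qquad \beta^2_{m,r}(n-1)=V_r-yV_{r-1}.
\]
For $m=2,3,4$, the second relation in \eqref{refl} therefore gives, respectively,
\[
V_1=yV_0,\qquad V_1-yV_0=-q(V_2-yV_1),\qquad V_2=yV_1.
\]
Eliminating $V_0$ and $V_2$, we find that $(1-qy^2)V_1$ equals $y^2B$, $(1-y+y^2)B$ and $B$, respectively. On the other hand, $V_1=(1-q^{2n+2})\beta^0_{m,1}(n+1)$ by \eqref{BC0} and \eqref{BC1}. Since $\beta^0_{m,1}(0)=1$, induction gives $\beta^0_{m,1}=B_m$, together with
\[
\left(\beta^1_{2,0},\,\beta^1_{2,1},\,\beta^1_{3,1},\,\beta^1_{4,1},\,\beta^1_{4,2}\right)(n)
=\frac{1}{(q)_{2n+1}}\left(q^{n^2},\,q^{n^2+n},\,p_n,\,1,\,q^n\right).
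\]
Now \eqref{BC2} gives $C_2$, $C_3$ and $C_4$.

The move \eqref{F2} with $c=-1$ gives $B_5$, $B_6$ and $B_7$. With $c=1$, it sends the last four sequences in the display to $\beta^1_{5,2}$, $\beta^1_{6,2}$, $\beta^1_{7,2}$ and $\beta^1_{7,3}$. The third of these is $G$. The other three give $C_5$, $C_6$ and $C_7$, by \eqref{BC2} and
\[
\frac{K(n,j)}{(1+q^{n+1})(q)_{2j+1}}=\frac{q^{-j-1}K(n+1,j+1)}{E_j}.\qedhere
\]
\end{proof}

\section{Positive sum-sides}

Call a rational function \emph{manifestly positive} if it is obtained from $0$, $1$, $q$ and the geometric series $1/(1-q^d)$, $d\geq1$, by additions and multiplications. A multisum is manifestly positive if all its summands are. For a function $X$ of $j_1,\dots,j_k$, write
\[
\langle X\rangle=\sum_{j_1\geq\cdots\geq j_k\geq0}\frac{q^{j_1^2+\cdots+j_k^2}}{(q)_{j_1-j_2}\cdots(q)_{j_{k-1}-j_k}}\,X.
\]

\begin{thm}\label{thm:sums}
Let $\ell\geq5$, and write $M=\ell+3=m+6k$ with $2\leq m\leq7$ and $k\geq1$. For $0\leq i\leq k$, with the convention $q^{j_0}=0$,
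\begin{align}
\chi_{M,\,i+1}&=\left\langle q^{j_{i+1}+\cdots+j_k}B_m(j_k)\right\rangle,\label{a}\\
\chi_{M,\,k+i+1}&=\left\langle q^{-j_1-\cdots-j_i}(1-q^{j_i+j_k})B_m(j_k)\right\rangle,\label{b}\\
\chi_{M,\,h-i}&=\left\langle q^{j_1+\cdots+j_i+2j_{i+1}+\cdots+2j_k}(1+\eta q^{j_i+1})C_m(j_k)\right\rangle.\label{c}
\end{align}
If $m=7$, then also
\begin{equation}\label{d}
\chi_{M,\,2k+2}=\left\langle q^{j_1+\cdots+j_k}G(j_k)\right\rangle.
\end{equation}
These formulas cover every standard module of level $\ell$. Counting the inner sum over $j$ when $m\geq5$, each is a manifestly positive $\lfloor(\ell+4)/6\rfloor$-fold sum.
\end{thm}
\begin{proof}
Put $v=k-i$. In each case we start from Lemma \ref{seeds}, apply a sequence of moves, and finish with \eqref{limit}.

For \eqref{a}, start from $\beta^{-1}_{m,1}$ and use \eqref{F1} $v$ times. Pass to $c=0$ by \eqref{BC0}, and use \eqref{F1} $i$ more times.

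For \eqref{b}, we may assume $i\geq1$, because the case $i=0$ is contained in \eqref{a}. Use \eqref{F1} $v$ times on each of $\beta^0_{m,1}(n)=B_m(n)$ and $\beta^0_{m,0}(n)=q^nB_m(n)$. This gives $\beta^0_{m+6v,v+1}$ and $\beta^0_{m+6v,v}$, so \eqref{BC1} yields
\[
\beta^1_{m+6v,\,v+1}(j_i-1)=\sum_{j_{i+1},\dots,j_k\geq0}\frac{q^{j_{i+1}^2+\cdots+j_k^2}\,(1-q^{j_i+j_k})}{(q)_{j_i-j_{i+1}}\cdots(q)_{j_{k-1}-j_k}}B_m(j_k).
\]
Now use \eqref{F1} $i$ times with $c=1$, naming the summation indices $j_i-1,\dots,j_1-1$. The parameter $r$ becomes $v+1+2i=k+i+1$. The terms of \eqref{b} with $j_i=0$ vanish, so \eqref{b} follows.

For \eqref{c}, start from $\beta^2_{m,h(m)}$ and use \eqref{F1} $v$ times. Since $h(m)+3v=h(m+6v)$, we may pass to $c=1$ by \eqref{BC2}. After $i$ more uses of \eqref{F1}, we have $r=h(m)+3v+2i=h-i$. For \eqref{d}, use \eqref{F1} $k$ times on $\beta^1_{7,2}$.

Equations \eqref{a} and \eqref{b} cover $1\leq r\leq2k+1$, and \eqref{c} covers $2k+h(m)\leq r\leq h$. We have $h(m)\leq2$ for $m\leq6$, and $h(7)=3$. So the only case left is \eqref{d}. The number of summations is $k$ for $m\leq4$ and $k+1$ for $m\geq5$, which is $\lfloor(\ell+4)/6\rfloor$.

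It remains to prove positivity. The kernel $K$ is manifestly positive by \eqref{K}, and so is $q^{-1}K(n+1,j+1)$. Also
\[
\frac{p_n}{(q)_n}=\prod_{d=1}^n\left(1+\frac{q^{2d}}{1-q^d}\right).
\]
Hence every term of $B_m$, $C_m$ and $G$ is manifestly positive. This settles \eqref{a}, \eqref{c} and \eqref{d}.

For $n\geq1$, every term of $(1-q^{2n})B_m(n)$ is manifestly positive too. If $m\leq4$, or if $m\geq5$ and $j=n$, then $1-q^{2n}$ cancels the last factor of $(q)_{2n}$. If $m\geq5$ and $j<n$, it cancels the last factor of $(q^{2j+2};q^2)_{n-j}$ in \eqref{K}. For $i\geq1$, substitute
\[
1-q^{j_i+j_k}=\sum_{a=i}^{k-1}q^{j_i-j_a}(1-q^{j_a-j_{a+1}})+q^{j_i-j_k}(1-q^{2j_k})
\]
in \eqref{b}. Each factor $1-q^{j_a-j_{a+1}}$ turns $1/(q)_{j_a-j_{a+1}}$ into $1/(q)_{j_a-j_{a+1}-1}$. The factor $1-q^{2j_k}$ is either zero or absorbed by $B_m(j_k)$. No subtraction remains.
\end{proof}

\begin{rem}
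Identity \eqref{a}, and \eqref{c} for $m=2,4$, are cases of \cite{KR} that need no backward move. For $m\leq4$ and $i\geq1$, the subtraction in \eqref{b} can be removed in one step by a $q$-multinomial coefficient. Indeed, with $N=j_i+j_k$,
\[
\frac{1-q^{N}}{(q)_{j_i-j_{i+1}}\cdots(q)_{j_{k-1}-j_k}(q)_{2j_k}}
=\frac1{(q)_{N-1}}\qb{N}{j_i-j_{i+1},\dots,j_{k-1}-j_k,\,2j_k}.
\]
\end{rem}

\section{Lattice paths}

\subsection{The model}
Fix $M\geq4$ and $1\leq r\leq h$. An \emph{$(M,r)$-path} is a sequence $b_0,b_1,b_2,\dots$ in $\{1,\dots,h\}$ such that:
\begin{enumerate}
\item $b_0=r$, and $b_i=1$ for all large $i$;
\item $|b_i-b_{i-1}|\leq1$ for all $i\geq1$;
\item if $M$ is odd, there is no $i$ with $b_{i-1}=b_i=h$.
\end{enumerate}
The \emph{type} $\tau_i$ of the $i$-th step is $\sD$ if $b_i<b_{i-1}$, is $\sF$ if $b_i=b_{i-1}>1$, and is $\sU$ otherwise. Thus a flat step at height $1$ has the same type as an up step. The \emph{weight} of the path is $\sum_{i\geq1}i\,H(\tau_i,\tau_{i+1})$, where
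\[
H(\sU,\sD)=2,\qquad H(\sU,\sF)=H(\sF,\sF)=H(\sF,\sD)=1,
\]
and $H=0$ on the other five pairs.

We use the $q$-trinomial coefficients of Andrews and Baxter \cite{AB}:
\[
R_L(A)=\sum q^{ij}\,T(i,j,n),\qquad S_L(A)=\sum q^{ij-j}\,T(i,j,n),\qquad T(i,j,n)=\frac{(q)_{i+j+n}}{(q)_i(q)_j(q)_n}.
\]
Both sums run over $i,j,n\geq0$ with $i+j+n=L$ and $i-j=A$.

\begin{thm}\label{thm:paths}
For every $M\geq4$ and $1\leq r\leq h$, the generating function of $(M,r)$-paths by weight is $\chi_{M,r}$. More precisely, for $L\geq0$, the paths with $b_i=1$ for all $i\geq L$ have generating function
\begin{equation}\label{finite}
\sum_{n\in\ZZ}q^{Mn(3n+1)/2}\left(q^{-3rn}R_L(Mn-r+1)-q^{r(3n+1)}R_L(Mn+r+1)\right).
\end{equation}
\end{thm}

If $M\neq3r$, the residue classes in the numerator of \eqref{prod} are disjoint. The theorem then takes the following form.

\begin{cor}
Let $M\neq3r$. The number of $(M,r)$-paths of weight $N$ equals the number of partitions of $N$ into parts congruent neither to $0,\pm r$ modulo $M$ nor to $\pm(M-2r)$ modulo $2M$.
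\end{cor}

\begin{rem}
The function $H$ is a form of the local energy of the spin-one fused lattice models \cite{DJKMO}. The free flat steps on the floor are analogous to those in Bressoud's paths \cite{Br}. For $M=8$ and $r=1$, the polynomial \eqref{finite} is the dilute $A_3$ configuration sum studied by Warnaar and Pearce \cite{WP}. Related trinomial sums appear in \cite{FPV}. The proof below uses the customary method of comparing recurrences.
\end{rem}

\subsection{Trinomial recurrences}
Interchanging $i$ and $j$ gives
\begin{equation}\label{sym}
R_L(-A)=R_L(A),\qquad S_L(-A)=q^{-A}S_L(A).
\end{equation}
The next relations are of the kind found in \cite{AB}. We verify them for completeness.

\begin{lem} For $L\geq1$ and $A\in\ZZ$,
\begin{align}
R_L(A)&=R_{L-1}(A)+q^{L-A}S_{L-1}(A-1)+q^{L+A}R_{L-1}(A+1),\label{T1}\\
R_L(A)&=R_{L-1}(A-1)+q^{L-1}S_{L-1}(A)+q^{L+A}R_{L-1}(A+1),\label{T2}\\
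S_L(A)&=R_L(A)+(1-q^L)q^AR_{L-1}(A+1)=q^AR_L(A)+(1-q^L)R_{L-1}(A-1).\label{T3}
\end{align}
\end{lem}
\begin{proof}
For \eqref{T1}, insert
\[
T(i,j,n)=T(i,j,n-1)+q^nT(i-1,j,n)+q^{n+i}T(i,j-1,n)
\]
in $R_L(A)$ and shift the indices. For \eqref{T3}, note that
\[
S_L(A)-R_L(A)=\sum q^{ij-j}(1-q^j)T,\qquad S_L(A)-q^AR_L(A)=\sum q^{ij-j}(1-q^i)T,
\]
and shift $j$ and $i$, respectively.

Given \eqref{T1}, relation \eqref{T2} amounts to
\[
R_L(A)-q^LS_L(A)=R_L(A-1)-q^{L+1-A}S_L(A-1)\qquad(L\geq0).
\]
The left side is $\sum_{i-j=A}q^{ij}(1-q^{i+n})T$, and the right side is $\sum_{i-j=A-1}q^{ij}(1-q^{j+n})T$. Write $1-q^{i+n}=(1-q^i)+q^i(1-q^n)$, and treat $1-q^{j+n}$ in the same way. After shifting indices, both sides become
\[
(1-q^L)\Bigl(\,\sum_{i-j=A-1}q^{ij+j}\,T+\sum_{i-j=A}q^{ij+i}\,T\Bigr),
\]
where now $i+j+n=L-1$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:paths}}
Call $(b,\tau)$ \emph{admissible} if a step of type $\tau$ may start at height $b$. The admissible pairs are $(1,\sU)$, all pairs with $1<b<h$, the pair $(h,\sD)$ if $h>1$, and the pair $(h,\sF)$ if $h>1$ and $M$ is even.

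For admissible $(b,\tau)$, let $P_L^\tau(b)$ be the generating function of initial segments $b_0=r,\dots,b_L=b$. Such a segment has weight $\sum_{i=1}^LiH(\tau_i,\tau_{i+1})$, where $\tau_{L+1}=\tau$. Then $P_0^\tau(b)=\delta_{b,r}$. Removing the last step gives
\begin{align}
P_L^\tau(b)&=q^{LH(\sU,\tau)}P_{L-1}^{\sU}(b-1)+q^{LH(\sF,\tau)}P^{\sF}_{L-1}(b)+P^{\sD}_{L-1}(b+1)\qquad(b\geq2),\label{bulk}\\
P_L^{\sU}(1)&=P^{\sU}_{L-1}(1)+P^{\sD}_{L-1}(2),\label{floor}
\end{align}
where terms belonging to inadmissible pairs are deleted. These conditions determine $P$.

For $y\in\ZZ$, put
\[
w(y)=\pm\, q^{3(y^2-r^2)/(2M)+(y+r)/2}\quad\text{if }y\equiv\mp r\pmod M,
\]
and $w(y)=0$ otherwise. The two classes are distinct, since $0<2r<M$. The values $w(Mn-r)$ and $w(Mn+r)$ are the two signed terms of the sum in \eqref{theta}. Directly from the definition,
\begin{equation}\label{wsym}
w(-y)=-q^{-y}w(y),\qquad w(-M-y)=-q^{M+2y}w(y).
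\end{equation}
For $b\in\ZZ$, define
\begin{gather*}
X^{\sU}_L(b)=\sum_yw(y)R_L(y+b),\qquad X^{\sF}_L(b)=q^L\sum_yw(y)S_L(y+b),\\
X^{\sD}_L(b)=q^L\sum_yw(y)q^{y+b}R_L(y+b).
\end{gather*}
We show that $X$ satisfies the conditions that determine $P$.

\smallskip\noindent\underline{Initial values}: We have $X_0^\tau(b)=w(-b)$. For $1\leq b\leq h$ this equals $\delta_{b,r}$, because $M-r>h$.

\smallskip\noindent\underline{The interior}: By \eqref{T2} and \eqref{T3},
\begin{align*}
X_L^{\sU}(b)&=X^{\sU}_{L-1}(b-1)+X^{\sF}_{L-1}(b)+X^{\sD}_{L-1}(b+1),\\
X_L^{\sF}(b)&=q^LX^{\sU}_{L-1}(b-1)+q^LX^{\sF}_{L-1}(b)+X^{\sD}_{L-1}(b+1),\\
X_L^{\sD}(b)&=q^{2L}X^{\sU}_{L-1}(b-1)+q^LX^{\sF}_{L-1}(b)+X^{\sD}_{L-1}(b+1).
\end{align*}
This is \eqref{bulk} with no terms deleted.

\smallskip\noindent\underline{The floor}: By \eqref{T1},
\[
X_L^{\sU}(1)=X^{\sU}_{L-1}(1)+q^{L-1}\sum_yw(y)q^{-y}S_{L-1}(y)+X^{\sD}_{L-1}(2).
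\]
By \eqref{sym} and \eqref{wsym}, the summand in the middle changes sign under $y\mapsto-y$. That sum therefore vanishes, and we get \eqref{floor} with no terms deleted.

\smallskip\noindent\underline{The ceiling}: It remains to show that the terms to be deleted contribute zero. The substitution $y\mapsto-M-y$, with \eqref{sym} and \eqref{wsym}, gives
\[
X^{\sD}_L(b)=-q^{2b-M}X_L^{\sD}(M-b).
\]
If $M=2h+2$, the only term to be deleted is $X^{\sD}_{L-1}(h+1)$, and this relation shows that it is zero.

If $M=2h+1$, then $h\geq2$, and terms are deleted only for $(b,\tau)=(h,\sD)$. Their sum is
\[
\Delta_L=q^LX^{\sF}_{L-1}(h)+X^{\sD}_{L-1}(h+1)=q\left(q^{L-1}X^{\sF}_{L-1}(h)-X^{\sD}_{L-1}(h)\right).
\]
The initial values give $\Delta_1=0$. The interior recurrences read
\[
X_L^{\sF}(h)=q^LX^{\sU}_{L-1}(h-1)+\Delta_L,\qquad X_L^{\sD}(h)=q^{2L}X^{\sU}_{L-1}(h-1)+\Delta_L.
\]
Hence $\Delta_{L+1}=q(q^L-1)\Delta_L$, and $\Delta_L=0$ for all $L$.

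\smallskip
Thus $P=X$ on all admissible pairs. In particular $P_L^{\sU}(1)=X_L^{\sU}(1)$, which is \eqref{finite}. Finally, $R_L(A)$ is a polynomial in $q$, and the Durfee rectangle identity gives
\[
\lim_{L\to\infty}R_L(A)=\sum_{i-j=A}\frac{q^{ij}}{(q)_i(q)_j}=\frac1{(q)_\infty}.
\]
The exponent in $w(y)$ tends to infinity with $|y|$, so \eqref{finite} tends to \eqref{theta}. \qed

\section{Examples}\label{sec:ex}

We first give manifestly positive sums for the levels below $5$, and then two instances of Theorem \ref{thm:sums}. At level $1$ there is a single path, and $\chi_{4,1}=1$.

\subsection{Level 2}
The Rogers--Ramanujan identities in base $q^2$ give
\[
\chi_{5,r}=\sum_{n\geq0}\frac{q^{2n^2+2(r-1)n}}{(q^2;q^2)_n}\qquad(r=1,2).
\]
A $(5,r)$-path is determined by its peaks. Their positions are at least $r$ and differ by at least $2$, and a peak at position $i$ has weight $2i$. So at this level Theorem \ref{thm:paths} is the Rogers--Ramanujan partition theorem.

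\subsection{Level 3}
Positive sums are known \cite[Cor.\ 18]{Ku}:
\[
\chi_{6,1}=\sum_{i,j\geq0}\frac{q^{2i^2+6ij+6j^2}}{(q)_i(q^3;q^3)_j},\qquad
\chi_{6,2}=\sum_{i,j\geq0}\frac{q^{2i^2+6ij+6j^2+i+3j}(1+q^{2i+3j+1})}{(q)_i(q^3;q^3)_j}.
\]
A $(6,1)$-path consists of excursions $\sU\sF^j\sD$ from the floor. An excursion beginning with the $i$-th step contributes the parts $i,i$ if $j=0$, and $i,i+1,\dots,i+j$ otherwise. Write $f_i$ for the multiplicity of the part $i$, with $f_0=0$. Then $\chi_{6,1}$ counts the partitions with $f_i+f_{i+1}\leq2$ and $(f_{i-1},f_i,f_{i+1})\neq(0,1,0)$ for all $i\geq1$.

\subsection{Level 4}
Let $(\gamma,\delta)=(0,0),(0,1),(1,1)$ for $r=1,2,3$, respectively. All three of Nandi's products are manifestly positive triple sums:
\begin{equation}\label{nandi}
\chi_{7,r}=\sum_{b,c,e\geq0}\frac{q^{(c+2e)^2+2\gamma(c+2e)+b^2+b+c^2-c}}{(q^2;q^2)_b(q^4;q^4)_e}\qb{b+\delta-\gamma}{c}_{q^2}.
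\end{equation}
To prove this, apply \eqref{limit} to $\beta^{-1}_{7,1}$, $\beta^1_{7,2}$ and $\beta^1_{7,3}$, as computed in the proof of Lemma \ref{seeds}. Since $1/(-q)_\infty=(q;q^2)_\infty$, we get
\[
\chi_{7,r}=\sum_{j\geq0}\frac{q^{j(j+1)/2+\gamma j}}{(q)_j}(q^{2j+2\delta+1};q^2)_\infty
=\sum_{u\geq0}\frac{(-1)^uq^{u^2+2\delta u}}{(q^2;q^2)_u}(-q^{2u+2\gamma+1},-q^{2u+2};q^2)_\infty.
\]
For the second equality, expand the product by Euler's identity, which gives the double sums of \cite{TT1}, and then sum over $j$. Expanding the two new products gives
\[
\chi_{7,r}=\sum_{N,b\geq0}\frac{q^{N^2+2\gamma N+b^2+b}}{(q^2;q^2)_b}\sum_{u+a=N}\frac{(-q^{2b'})^u}{(q^2;q^2)_u(q^2;q^2)_a},\qquad b'=b+\delta-\gamma.
\]
The inner sum is the coefficient of $z^N$ in
\[
\frac1{(z,-zq^{2b'};q^2)_\infty}=\frac{(-z;q^2)_{b'}}{(z^2;q^4)_\infty}=\sum_{c,e\geq0}\frac{q^{c^2-c}z^{c+2e}}{(q^4;q^4)_e}\qb{b'}{c}_{q^2},
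\]
and \eqref{nandi} follows.

\subsection{Level 8}
For $L(0,4)$, take $m=5$, $k=1$ and $i=0$ in \eqref{c}:
\[
\sum_{n\geq j\geq0}\frac{q^{n^2+2n+3j(j+1)/2}}{(q^{2j+4};q^2)_{n-j}(q)_j(q^{j+2})_{j+1}}\qb{n+1}{j+1}
=\frac{(q^5,q^6,q^{11};q^{11})_\infty(q,q^{21};q^{22})_\infty}{(q)_\infty}.
\]

\subsection{Level 13}
For $L(7,3)$, the general formula of \cite{KR} is an alternating quadruple sum. Taking $m=4$, $k=2$ and $i=1$ in \eqref{b}, we get
\[
\sum_{j_1\geq j_2\geq0}\frac{q^{j_1^2-j_1+j_2^2}}{(q)_{j_1+j_2-1}}\qb{j_1+j_2}{2j_2}=\chi_{16,4}=\frac{(q^4;q^4)_\infty}{(q)_\infty}.
\]

\end{document}
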